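\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dt}{\mathrm{det}}
\newcommand{\bu}{\mathbf{u}}

\title{On Hilbert's finiteness theorem for weighted forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a polynomial ring over an algebraically closed field of characteristic zero, graded by positive weights, and let $G$ be its group of graded automorphisms. For equal weights Hilbert proved that the invariants of any system of forms in $S$ are finitely generated. In general $G$ is not reductive, and the same question arises in the construction of moduli of weighted hypersurfaces. We prove that finite generation fails for 1) a system of five ternary forms with weights $1,2,3$ and for 2) a single form in many cases, including surfaces in $\PP(2,5,9,11)$, hypersurfaces in $\PP(1,2,\ldots,n)$ for every $n\ge 5$, and a family of Calabi--Yau fivefolds. In each case it already fails for a single linearisation.
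\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and $S=k[x_1,\ldots,x_n]$ the polynomial ring graded by positive integer weights $\deg x_i=w_i$. The group $G$ of graded automorphisms of $S$ acts on every space
\[V=S_{d_1}\oplus\cdots\oplus S_{d_r},\qquad d_i>0,\]
which we call a \emph{system of forms}. As in classical invariant theory, an \emph{invariant} is a polynomial $\Phi\in k[V]$ such that $\Phi(gF)=\chi(g)\Phi(F)$ for all $g\in G$ and $F\in V$, where $\chi$ is a character of $G$. The invariants span a subalgebra $I(V)\subset k[V]$, and those with characters $\chi^N$, $N\ge0$, span a subalgebra $I(V,\chi)$. For a single form, $I(S_d,\chi)$ is the ring of invariant sections for the linearisation given by $\chi$ on the space $\PP(S_d)$ of hypersurfaces of degree $d$ in $\PP(w_1,\ldots,w_n)$.

If all weights are equal then $G=\GL_n$, and $I(V)$ is finitely generated by Hilbert's theorem \cite{hilbert}. This is what provides the projective GIT moduli space of hypersurfaces in $\PP^{n-1}$. If one weight is a sum of smaller ones then $G$ is not reductive. Such groups can have infinitely generated invariants: Nagata \cite{nagata} found the first linear example, Mukai \cite{mukai} one for $\GG_a^3$, and recently Tevelev \cite{tevelev} one for $\GG_a^2$. In these examples one is free to choose the group and the representation, and they do not decide the following question.

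\begin{problem}\label{problem}
Does Hilbert's theorem hold for weighted forms? That is, are the algebras $I(V)$ and $I(V,\chi)$ always finitely generated?
\end{problem}

The quotient of $\PP(S_d)$ by $G$ is one of the motivating examples of non-reductive geometric invariant theory. Aspinwall, Greene and Morrison \cite{agm} asked whether moduli of toric hypersurfaces can in general be constructed as such quotients. Doran and Kirwan \cite{dk} and Kirwan \cite{kirwan} use weighted hypersurfaces to illustrate a theory designed to work without finite generation. B\'erczi, Doran, Hawes and Kirwan \cite{bdhk} proved finite generation for so-called well adapted linearisations under a condition on unipotent stabilisers, and Bunnett \cite{bunnett} used this to construct moduli of quasismooth hypersurfaces. To our knowledge no weights were known for which finite generation fails.

We answer Problem \ref{problem} in the negative. The failure is caused by three of the weights.

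\begin{definition}
A \textbf{critical triple} is a triple of the form $(c,ac,bc)$, where $a,b,c$ are positive integers and $1<a<b<2a$.
\end{definition}

The smallest critical triple is $(1,2,3)$. Our first theorem treats systems of forms and the second a single form.

\begin{theorem}\label{main}
If the weights contain a critical triple, then there is a system of forms $V$ and a character $\chi$ such that neither $I(V)$ nor $I(V,\chi)$ is finitely generated. For the weights $(1,2,3)$ one can take five forms of degrees $3,3,14,34,44$. Consequently, Hilbert's theorem holds for all weights and all systems of forms in $n$ variables if and only if $n\le 2$.
\end{theorem}

\begin{theorem}\label{main2}
In each of the following cases there is a character $\chi$ such that neither $I(S_d)$ nor $I(S_d,\chi)$ is finitely generated.
\begin{enumerate}
\item The weights are $(2,5,9,11)$, $d\equiv1\pmod{10}$ and $d>400$.
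\item The weights satisfy $w_1\le\cdots\le w_m<w_{m+1}<\cdots<w_n$, the first $m$ of them contain a critical triple, $\gcd(w_{m+1},\ldots,w_n)=1$, and $d$ is a sufficiently large common multiple of $w_{m+1},\ldots,w_n$.
\item The weights are $(1,2,3,7,78,182,273)$ and $d=546$.
\end{enumerate}
\end{theorem}

Case (2) includes $\PP(1,2,\ldots,n)$ for every $n\ge5$, and for $\PP(1,2,3,4,5)$ the smallest Cartier degree $d=60$ already works. In case (3) the degree is the sum of the weights and is divisible by each of them, so the general hypersurface is a quasismooth Calabi--Yau fivefold. We do not decide the case of a single ternary form, nor the case where $\chi$ is the Jacobian determinant; see \S\ref{sec:remark}.

The proofs find inside $I(V)$ a graded piece of the symbolic Rees algebra of a monomial curve. The first space monomial curves for which this algebra is not finitely generated are due to Goto, Nishida and Watanabe \cite{gnw}. We use the curve with exponents $(7,22,17)$, found by Gonz\'alez and Karu \cite{gk}. Symbolic Rees algebras were linked to Hilbert's fourteenth problem earlier, by Roberts \cite{roberts} and by Kurano and Matsuoka \cite{km}. The new point here is that they occur in the invariant theory of forms.

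The paper is organised as follows. In \S\ref{sec:multi} we fix the gradings. In \S\ref{sec:construction} we study the Heisenberg group, which is the unipotent radical of $G$ for a critical triple. Two linear forms on the plane determine a point $p$, and we show that in certain multidegrees every invariant is built from the values at $p$ and the leading coefficients of the remaining forms. Such an expression is a polynomial exactly when it comes from a function vanishing to high order along a monomial curve. In \S\ref{sec:curve} we prove that the resulting algebra is not finitely generated. In \S\ref{sec:forms} we pass to more variables and prove Theorems \ref{main} and \ref{main2}. We close in \S\ref{sec:remark} with a remark on Borel-stable subspaces and on the cases left open.

\section{Multidegrees of invariants}\label{sec:multi}

Let $X_w$ be the span of the variables of weight $w$. Then $G=U\rtimes\prod_w\GL(X_w)$, where the unipotent group $U$ adds to each variable a polynomial in variables of smaller weight. The characters of $G$ are the products $\chi=\prod_w\dt_w^{e_w}$ of the determinants on the $X_w$, and
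\[I(V)=k[V]^{G_0},\qquad G_0=U\rtimes\prod_w\SL(X_w).\]
We give the coefficient of $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, viewed as a function on $V$, the \emph{weight $\alpha_i$ in $x_i$}. An invariant with character $\chi$ has weight $e_{w_i}$ in $x_i$. In particular, if it is not constant then the $e_w$ are non-negative and not all zero.

\begin{definition}
An invariant has \textbf{multidegree} $\gamma=(\chi;\delta_1,\ldots,\delta_r)$ if its character is $\chi$ and it is homogeneous of degree $\delta_i$ in the $i$th form. We write $I(V)_\gamma$ for the space of these and put $I(V,\gamma)=\sum_{N\ge0}I(V)_{N\gamma}$. The system $V$ is \textbf{wild} if $I(V,\gamma)$ is not finitely generated for some $\gamma$.
\end{definition}

\begin{lemma}\label{gordan}
\begin{enumerate}
\item If a finitely generated algebra $A$ is graded by an abelian group $\Lambda$, then $\bigoplus_{\lambda\in\Lambda'}A_\lambda$ is finitely generated for every subgroup $\Lambda'\subset\Lambda$.
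\item If $V$ is wild, then $I(V)$ is not finitely generated, and neither is $I(V,\chi)$ for some $\chi$.
\item A wild system stays wild when further forms are added to it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $s$ homogeneous generators. The exponents of those monomials in them whose degree lies in $\Lambda'$ form the intersection of $\ZZ_{\ge0}^s$ with a subgroup of $\ZZ^s$. This monoid is finitely generated by Gordan's lemma.

(2) Let $\chi$ be the character in $\gamma$. As $I(V,\gamma)\neq k$, no negative power of $\chi$ occurs in $I(V)$. So both inclusions $I(V,\gamma)\subset I(V,\chi)\subset I(V)$ are of the kind considered in (1).

(3) Extend $\gamma$ by degree zero in the new forms.
\end{proof}

\section{Construction of invariants for the Heisenberg group}\label{sec:construction}

Let $H$ be the group of automorphisms of $k[y,z]$ of the form
\[y\mapsto y+\lambda_1,\qquad z\mapsto z+\lambda_2y+\lambda_3,\qquad \lambda_i\in k,\]
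and let $L$ be the $H$-module spanned by $1,y,z$.

\begin{definition}
Let $m\ge2$. A \textbf{polygon module of length $m$} is an $H$-stable subspace $M\subset k[y,z]$, spanned by monomials, which contains $y^m$ and $y^{m-2}z$ and in which every monomial other than $y^m$ has total degree less than $m$.
\end{definition}

Such a module is stable under $\partial/\partial y$, so it contains $y^i$ exactly for $i\le m$ and $y^iz$ exactly for $i\le m-2$.

\begin{ex}\label{triangle}
If $a<b<2a$, then the monomials $y^iz^l$ with $ai+bl\le am$ span a polygon module of length $m$. For $(a,b)=(2,3)$ and $m=6$ they are
\[\begin{array}{c|ccccccc|}
\cline{2-8}
z^4&\bullet&&&&&&\\
z^3&\bullet&\bullet&&&&&\\
z^2&\bullet&\bullet&\bullet&\bullet&&&\\
z&\bullet&\bullet&\bullet&\bullet&\bullet&&\\
1&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet\\
\cline{2-8}
\multicolumn{1}{c}{}&1&y&y^2&y^3&y^4&y^5&\multicolumn{1}{c}{y^6}
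\end{array}\]
\end{ex}

Fix polygon modules $M_1,M_2,M_3$ of lengths $m_1,m_2,m_3$ and put
\[E=L\oplus L\oplus M_1\oplus M_2\oplus M_3.\]
We write its points as $(\ell_1,\ell_2,F_1,F_2,F_3)$ with
\[\ell_i=\xi_iy+\eta_iz+\zeta_i,\qquad F_j=\sum_{i,l}c^j_{i,l}\,y^iz^l,\]
where $c^j_{i,l}=0$ if $y^iz^l\notin M_j$. The coefficient of $y^iz^l$ in any of the five polynomials has weight $i$ in $y$ and $l$ in $z$. The torus which rescales $y$, $z$ and the five summands normalises $H$. Hence $k[E]^H$ is $\ZZ^7$-graded by the five degrees and the two weights.

The leading coefficients $q_j=c^j_{m_j,0}$ and the determinant $\Delta=\xi_1\eta_2-\xi_2\eta_1$ are $H$-invariant. Where $\Delta\ne0$, the lines $\ell_1=0$ and $\ell_2=0$ meet in the point
\[p=(\Delta_1/\Delta,\ \Delta_2/\Delta),\qquad \Delta_1=\eta_1\zeta_2-\eta_2\zeta_1,\quad \Delta_2=\zeta_1\xi_2-\zeta_2\xi_1,\]
and the values $F_j(p)$ are $H$-invariant rational functions on $E$.

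\begin{prop}\label{crucial}
Let $\delta\ge\mu\ge0$ and $\rho\ge\delta/\min_j m_j$ be integers, and put $\nu=\delta-\mu$. The elements of $k[E]^H$ which have
\begin{itemize}
\item degree $\nu$ in each $\ell_i$ and degree $\rho$ in each $F_j$,
\item weight $\rho(m_1+m_2+m_3)-\mu$ in $y$ and weight $\nu$ in $z$
\end{itemize}
are precisely the functions
\[\Phi_f=\Delta^\nu(q_1q_2q_3)^\rho\,f\!\left(\frac{F_1(p)}{q_1},\frac{F_2(p)}{q_2},\frac{F_3(p)}{q_3}\right),\]
where $f\in k[X,Y,Z]$ is homogeneous of degree $\delta$ for the weights $m_1,m_2,m_3$ and vanishes to order at least $\mu$ at $(1,1,1)$.
\end{prop}

\begin{proof}
We first show that every such invariant $\Phi$ equals $\Phi_f$ for some $f$ of degree $\delta$. Let $\Psi$ be the restriction of $\Phi$ to $E_0=\{\zeta_1=\zeta_2=0\}$. It determines $\Phi$, because a translation moves $p$ to the origin. The substitutions $z\mapsto z+\lambda y$ preserve $E_0$, so $\Psi$ is killed by the derivation $D'+D''$, where
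\[D'=\eta_1\frac{\partial}{\partial\xi_1}+\eta_2\frac{\partial}{\partial\xi_2},\qquad
D''=\sum_{j,i,l}(l+1)\,c^j_{i-1,l+1}\frac{\partial}{\partial c^j_{i,l}}.\]
Write $\Psi=\sum_{e\ge0}\Psi_e$, where in $\Psi_e$ the factors $c^j_{i,l}$ have total weight $e$ in $z$. Then $\Psi_e$ has degree $\nu-e$ in $\eta_1,\eta_2$ and degree $\nu+e$ in $\xi_1,\xi_2$. Since $D'$ preserves $e$ and $D''$ raises it by one,
\begin{equation}\label{recursion}
D'\Psi_0=0,\qquad D'\Psi_e=-D''\Psi_{e-1}\quad\text{for }e\ge1.
\end{equation}

The derivation $D'$ is the raising operator of the $\mathfrak{sl}_2$ which acts on the two vectors $(\xi_i,\eta_i)$ and trivially on the $c^j_{i,l}$. For this action $\Psi_e$ has weight $-2e$. We use three standard facts: $D'$ is injective in negative weights, its kernel in weight zero consists of $\mathfrak{sl}_2$-invariants, and no non-zero $\mathfrak{sl}_2$-invariant lies in its image. The invariants of two vectors are generated by $\Delta$, so $\Psi_0=\Delta^\nu P$ with $P$ a polynomial in the $c^j_{i,0}$. Now \eqref{recursion} gives $D'\Psi_1=-\Delta^\nu D''P$, and the right hand side is $\mathfrak{sl}_2$-invariant. Hence $D''P=0$ and $\Psi_1=0$, and by induction $\Psi_e=0$ for all $e\ge1$.

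Since $y^{m_j-1}z\notin M_j$, we have
\[0=D''P=\sum_{j=1}^3\sum_{i=1}^{m_j-1}c^j_{i-1,1}\frac{\partial P}{\partial c^j_{i,0}}.\]
The $c^j_{i-1,1}$ in this sum are distinct coordinates on $E$ which do not occur in $P$. So all these partial derivatives vanish, and $P$ depends only on $c^j_{0,0}=F_j(0)$ and $q_j$. It has degree $\rho$ in each of these three pairs and weight $\rho(m_1+m_2+m_3)-\delta$ in $y$. Therefore
\[P=(q_1q_2q_3)^\rho f\big(F_1(0)/q_1,F_2(0)/q_2,F_3(0)/q_3\big)\]
with $f$ homogeneous of degree $\delta$, and $\Phi=\Phi_f$.

Conversely, let $f\neq0$ be any homogeneous polynomial of degree $\delta$. Then $\Phi_f$ is an invariant rational function with the required degrees and weights, and we must decide when it is a polynomial. Put
\[Q(y,z)=(q_1q_2q_3)^\rho f\big(F_1(y,z)/q_1,F_2(y,z)/q_2,F_3(y,z)/q_3\big),\]
so that $\Phi_f=\Delta^\nu Q(p)$. No exponent in $f$ exceeds $\rho$, so the coefficients of $Q$ are polynomials in the $c^j_{i,l}$. Let $\mu'$ be the order of $f$ at $(1,1,1)$ and $f_{\mu'}$ the lowest form of its Taylor expansion there. Grade Laurent polynomials in $y,z$ by total degree. By the definition of a polygon module,
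\[\frac{F_j(y,z)}{q_jy^{m_j}}=1+\theta_j+(\text{terms of degree}\le-2)\]
with $\theta_j$ homogeneous of degree $-1$. The homogeneity of $f$ then gives
\[Q=(q_1q_2q_3)^\rho\,y^\delta f_{\mu'}(\theta_1,\theta_2,\theta_3)+(\text{terms of degree}<\delta-\mu').\]
At $(y,z)=(1,0)$ the $\theta_j$ become the algebraically independent functions $c^j_{m_j-1,0}/q_j$. So the first term, which we call $Q^{\rm top}$, is non-zero, and $Q$ has degree exactly $\delta-\mu'$ in $y,z$.

It follows that $\Delta^{\delta-\mu'}Q(p)$ is a polynomial on $E$, congruent to $Q^{\rm top}(\Delta_1,\Delta_2)$ modulo $\Delta$. It is not divisible by $\Delta$, because the cross product $(\Delta_1,\Delta_2,\Delta):L\oplus L\to k^3$ is surjective. Thus $\Phi_f$ is a polynomial if and only if $\nu\ge\delta-\mu'$, that is, $\mu'\ge\mu$.
\end{proof}

\section{The monomial curve $(7,22,17)$}\label{sec:curve}

Give $X,Y,Z$ the weights $7,22,17$. Let $R_N$ be the space of homogeneous polynomials of degree $154N$ which vanish to order at least $3N$ at $(1,1,1)$, and put $R=\bigoplus_{N\ge0}R_N$. This is the section ring of a nef and big divisor on a blow-up of $\PP(7,22,17)$. Gonz\'alez and Karu \cite{gk} proved that the divisor is not semiample, so $R$ is not finitely generated by a theorem of Zariski \cite{zariski}. For completeness we give an elementary proof. The next lemma and its proof are a special case of \cite[\S2]{gk}.

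\begin{lemma}\label{divisible}
For $N\ge1$ every element of $R_N$ is divisible by $B=XY^2-Z^3$.
\end{lemma}

\begin{proof}
Put $s=X^{-8}YZ^2$ and $t=XY^2Z^{-3}$. A monomial $X^{\alpha_1}Y^{\alpha_2}Z^{\alpha_3}$ of degree $154N$ equals $X^{22N}s^it^j$ with
\[i=(3\alpha_2+2\alpha_3)/7,\qquad j=(2\alpha_2-\alpha_3)/7.\]
These are integers, as $\alpha_2+3\alpha_3\equiv0\pmod 7$. For a monomial of any degree $e$ we have
\begin{equation}\label{width}
0\le(3\alpha_2+2\alpha_3)/7\le 3e/154,
\end{equation}
with equality on the right only for a power of $Y$. So $0\le i\le3N$, and $i=3N$ forces $j=2N$. If $i=0$ or $i=1$, then $(\alpha_2,\alpha_3)$ is $(0,0)$ or $(1,2)$, and $j=0$.

Write $f\in R_N$ as $X^{22N}g(s,t)$. Since $X,s,t$ are local coordinates at $(1,1,1)$, the Laurent polynomial $g$ vanishes to order at least $3N$ at $(1,1)$. Hence $g(s,1)=\lambda(s-1)^{3N}$, where $\lambda$ is the coefficient of $s^{3N}t^{2N}$. The polynomial $(\partial g/\partial t)(s,1)$ has degree at most $3N$ and is divisible by $s^2(s-1)^{3N-1}$, so it is zero. Its coefficient of $s^{3N}$ is $2N\lambda$. Therefore $\lambda=0$, and $f$ vanishes on the irreducible surface $B=0$.
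\end{proof}

\begin{prop}\label{notfg}
The algebra $R$ is not finitely generated.
\end{prop}

\begin{proof}
There are $(154N)^2/(2\cdot7\cdot22\cdot17)+O(N)$ monomials of degree $154N$, and the vanishing of $g$ at $(1,1)$ imposes at most $\binom{3N+1}{2}$ conditions. So
\begin{equation}\label{lower}
\dim R_N\ge\Big(\frac{77}{17}-\frac92\Big)N^2+O(N)=\frac{N^2}{34}+O(N).
\end{equation}

Let $R_N^l\subset R_N$ consist of the multiples of $B^l$. As $B$ has degree $51$, this is zero for $l>154N/51$. For $f=B^lf'\in R_N^l$ we have $g=(t-1)^lg'$, where $X^{22N}g'=Z^{3l}f'$. By \eqref{width} applied to $f'$, the exponents of $s$ in $g'$ lie in a fixed interval of length $3N-153l/154$. Moreover $g'(s,1)$ vanishes to order at least $3N-l$ at $s=1$, and it is zero only if $f\in R_N^{l+1}$. Hence
\[\dim R_N^l/R_N^{l+1}\le1+\min\Big(\frac{l}{154},\ 3N-\frac{153\,l}{154}\Big)\qquad\text{for }0\le l\le\frac{154N}{51}.\]
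The graph of this minimum bounds a triangle with base $154N/51$ and height $3N/154$, whose area is $N^2/34$.

If $R$ were generated in degrees at most $N_0$, then Lemma \ref{divisible} would give $R_N=R_N^l$ for all $l\le N/N_0$. Summing over the remaining values of $l$ we would get
\[\dim R_N\le\frac{N^2}{34}-\frac{N^2}{308N_0^2}+O(N),\]
which contradicts \eqref{lower}.
\end{proof}

\begin{corollary}\label{heisenberg}
Let $(m_1,m_2,m_3)=\kappa\,(7,22,17)$ for a positive integer $\kappa$. Then there is an $\varepsilon\in\ZZ^7$ such that $\bigoplus_{N\ge0}k[E]^H_{N\varepsilon}$ is isomorphic to $R$, and so is not finitely generated.
\end{corollary}

\begin{proof}
Apply Proposition \ref{crucial} with $\delta=154\kappa N$, $\mu=3N$ and $\rho=22N$. All degrees and weights are proportional to $N$, and the bijections $f\mapsto\Phi_f$ are compatible with multiplication.
\end{proof}

\section{Weighted forms}\label{sec:forms}

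\subsection{Ternary forms}\label{subsec:ternary}

\begin{prop}\label{ternary}
If the weights form a critical triple $(c,ac,bc)$, then the system of five forms of degrees $bc,bc,7ac,22ac,17ac$ is wild.
\end{prop}

\begin{proof}
Dividing all degrees by $c$ we may assume $c=1$. The monomials of degree $a$ are $x_2$ and $x_1^a$, and those of degree $b$ are $x_3$, $x_1^{b-a}x_2$ and $x_1^b$. So $G_0=U$ fixes $x_1$ and acts on $y=x_2/x_1^a$ and $z=x_3/x_1^b$ as the group $H$. We have
\[S_e=x_1^e\cdot\mathrm{Span}\{y^iz^l: ai+bl\le e\}.\]
Thus $S_b\cong L$, and $S_{am}$ is a polygon module of length $m$ by Example \ref{triangle}. The weights in $x_2,x_3$ are the weights in $y,z$, and together with the five degrees they determine the weight in $x_1$. So the grading by multidegrees is the $\ZZ^7$-grading of \S\ref{sec:construction}, and Corollary \ref{heisenberg} applies.
\end{proof}

\subsection{Quaternary forms}\label{subsec:quaternary}

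With a fourth variable the five summands of $E$ fit into one form.

\begin{proof}[Proof of Theorem \ref{main2} (1)]
For the weights $(2,5,9,11)$ the only monomials of degrees $2$ and $5$ are $x_1$ and $x_2$. Those of degree $9$ are $x_3$ and $x_1^2x_2$, and those of degree $11$ are $x_4$, $x_1x_3$ and $x_1^3x_2$. So $G_0=U$ fixes $x_1,x_2$ and acts on
\[y=x_3/(x_1^2x_2),\qquad z=x_4/(x_1^3x_2)\]
as the group $H$. As an $H$-module,
\[S_d=\bigoplus_{2\alpha+5\beta=d}x_1^\alpha x_2^\beta\,M_{\alpha,\beta},\qquad
M_{\alpha,\beta}=\mathrm{Span}\{y^iz^l:2i+3l\le\alpha,\ i+l\le\beta\}.\]
Since $d\equiv1\pmod{10}$, there is a summand with $\beta=1$ and another with $\alpha=3$, and both are equal to $L$. For $m=14,44,34$ we have $4m\equiv1\pmod5$, so there is a summand with $\alpha=2m$. It has $\beta\ge m$ because $d>9m$, and so it is a polygon module of length $m$. Thus $S_d$ has a direct summand $E$ as in Corollary \ref{heisenberg}, with $\kappa=2$.

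Grade $I(S_d)=k[S_d]^H$ by the degrees in all the summands $M_{\alpha,\beta}$ and by the weights in $y,z$. This refines the grading by multidegrees. Extend $\varepsilon$ by degree zero in the summands outside $E$, and let $\gamma$ be the corresponding multidegree. The part of $I(S_d,\gamma)$ with degrees in $\ZZ\varepsilon$ is isomorphic to $R$. By Lemma \ref{gordan} (1) the system $S_d$ is wild, and Lemma \ref{gordan} (2) finishes the proof.
\end{proof}

\begin{rem}
If in addition $99$ divides $d$, then the general surface of degree $d$ is quasismooth. Indeed, the origin is the only critical point of
\[x_1^{(d-5)/2}x_2+x_2^{(d-11)/5}x_4+x_4^{d/11}+x_3^{d/9}.\]
\end{rem}

\subsection{Systems of forms in more variables}\label{subsec:systems}

Let $S'$ be a weighted polynomial ring with automorphism group $G'$, and let $S=S'[u_1,\ldots,u_s]$, where $u_j$ has an arbitrary positive weight $v_j$. The following proof extends functions from a dense orbit across its boundary, as in the transfer principle and the codimension two criterion of Grosshans \cite{grosshans}.

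\begin{prop}\label{adding}
Put $V'=\bigoplus_iS'_{d_i}$, $V=\bigoplus_iS_{d_i}$ and $W=\bigoplus_jS_{v_j}$. If $V'$ is wild, then so is $W\oplus V$.
\end{prop}

\begin{proof}
Let $\gamma'=(\prod\dt_w^{e_w};\delta_1,\ldots,\delta_r)$ be such that $I(V',\gamma')$ is not finitely generated. Call a weight of $S$ \emph{new} if no variable of $S'$ has it. Put $e_w=K$ for the new weights, where $K$ is large and chosen below, and let $\chi=\prod\dt_w^{e_w}$ be the resulting character of $G$. Let $\gamma$ be the multidegree with character $\chi$, degree $e_{v_j}$ in the $j$th form of $W$ and degree $\delta_i$ in the $i$th form of $V$. With $\bu=(u_1,\ldots,u_s)\in W$, we claim that
\[\Phi\mapsto\varphi=\Phi(\bu,\cdot\,)\]
is an isomorphism from $I(W\oplus V,\gamma)$ to $I(V',\gamma')$.

The orbit $G\bu$ consists of the tuples whose linear parts are linearly independent. It is open and dense in $W$, so the map is injective. Let $\Phi$ have multidegree $N\gamma$. Its weight in $u_j$ equals its degree in the $j$th form of $W$, so $\varphi$ has weight zero in $u_j$. Hence $\varphi$ depends only on the reductions of the forms modulo $(u_1,\ldots,u_s)$, and $\varphi\in I(V')_{N\gamma'}$.

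Conversely, take $\varphi\in I(V')_{N\gamma'}$ and view it as a function on $V$. The stabiliser of $\bu$ in $G$ acts on $S/(u_1,\ldots,u_s)=S'$, and so it transforms $\varphi$ by the character $\chi^N$. Therefore
\[\Phi(g\bu,F)=\chi(g)^N\varphi(g^{-1}F)\]
is a well defined regular function on $G\bu\times V$, and it is an invariant of multidegree $N\gamma$. It remains to show that it has no pole along a divisor in $W\setminus G\bu$.

The boundary is the union over $w$ of the loci where the linear parts of weight $w$ are dependent. If $w$ is not new, there are fewer than $\dim X_w$ of them, and the locus has codimension at least two. If $w$ is new, it is the irreducible divisor defined by their determinant $D_w$. For $h=(h_1,\ldots,h_s)\in W$ let $g_h$ be the endomorphism of $S$ which fixes $S'$ and sends $u_j$ to $h_j$. For general $h$ it lies in $G$, and
\[\Phi(h,F)=\chi(g_h)^N\varphi(g_h^{-1}F).\]
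The first factor is a polynomial in $h$ divisible by $D_w^{KN}$. The matrix entries of $g_h^{-1}$ on $V$ have poles of order at most some constant $C$ along these divisors, so the second factor has a pole of order at most $CN\sum\delta_i$. Any $K\ge C\sum\delta_i$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two assertions follow from Propositions \ref{ternary} and \ref{adding} and Lemma \ref{gordan} (2). They show that Hilbert's theorem fails for every $n\ge3$. If $n\le2$ then $G_0$ is trivial, $\SL_2$ or $\GG_a$. So $I(V)$ is finitely generated by the theorems of Hilbert \cite{hilbert} and Weitzenb\"ock \cite{weitzenbock} on linear actions of these groups, and $I(V,\chi)$ is finitely generated by Lemma \ref{gordan} (1).
\end{proof}

\subsection{A single form in more variables}\label{subsec:single}

We now turn one form into a system by the Tschirnhaus transformation. Let $S=S'[u]$, where the weight $w$ of $u$ is larger than every weight of $S'$. Let $V=\bigoplus_iS_{d_i}$ with $d_1=\ell w$ and $\ell\ge2$. Expand the forms as
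\[F_i=\sum_eF_{i,e}\,u^e,\qquad F_{i,e}\in S'_{d_i-ew}.\]

\begin{definition}
The \textbf{derived system} $V'$ is the system of forms in $S'$ which consists of all the $F_{i,e}$ of positive degree except $F_{1,\ell-1}$.
\end{definition}

\begin{prop}\label{tschirnhaus}
If the derived system $V'$ is wild, then so is $V$.
\end{prop}

\begin{proof}
We have $G=A\rtimes(G'\times\GG_m)$, where $\GG_m$ rescales $u$ and $A$ consists of the substitutions $u\mapsto u+h$ with $h\in S'_w$. Let $\Sigma\subset V$ be the subspace $F_{1,\ell-1}=0$. It is the sum of $V'$ and of the lines given by the $F_{i,e}$ of degree zero, one of which is $q=F_{1,\ell}$. Where $q\ne0$, each $A$-orbit meets $\Sigma$ exactly once, and the substitution $u\mapsto u-F_{1,\ell-1}/(\ell q)$ defines a retraction $\tau$ onto $\Sigma\cap\{q\ne0\}$. It commutes with $G'\times\GG_m$ and with rescaling of the forms. So restriction is an isomorphism
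\begin{equation}\label{slice}
I(V)[q^{-1}]\longrightarrow k[\Sigma]^{G_0'}[q^{-1}]
\end{equation}
with inverse $\tau^*$, and it preserves multidegrees.

Let $I(V',\gamma')$ be infinitely generated and let $K$ be a positive integer. The elements of $q^{KN}I(V')_{N\gamma'}$ have multidegree $N\gamma$ for some $\gamma=(\chi;\delta_1,\ldots,\delta_r)$. Here $\delta_1\ge K$, while $\delta_2,\ldots,\delta_r$ and the weights in the variables of $S'$ do not depend on $K$.

Every coefficient of $F_1$ other than $q$ has positive weight in some variable of $S'$. So there is a constant $C_1$, independent of $K$, such that every monomial of multidegree $N\gamma$ on $\Sigma$ has at most $C_1N$ factors other than $q$. Such a monomial is divisible by $q^{(K-C_1)N}$. We have $\tau^*q=q$, and the pull-backs of the other coordinates have poles of order at most some $C_2$ along $q=0$. Hence for $K\ge C_1+C_1C_2$ the map \eqref{slice} restricts to an isomorphism
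\[I(V,\gamma)\cong\bigoplus_{N\ge0}k[\Sigma]^{G'_0}_{N\gamma}.\]
The right hand side is graded more finely by the character of $G'$ and the degrees in all the $F_{i,e}$. Its subalgebra $\bigoplus_Nq^{KN}I(V')_{N\gamma'}\cong I(V',\gamma')$ corresponds to a cyclic subgroup of these degrees. By Lemma \ref{gordan} (1), $I(V,\gamma)$ is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (2) and (3)]
In case (3) take $m=3$. Start from $S_d$ and form the derived system with respect to $x_n,x_{n-1},\ldots,x_{m+1}$ in turn, each time taking the form of degree $d$ as $F_1$. The result is a system in $x_1,\ldots,x_m$. It contains a form of degree $d-\sum_{i>m}e_iw_i$ for every vector $(e_{m+1},\ldots,e_n)$ such that this degree is positive and
\begin{equation}\label{range}
0\le e_i\le d/w_i-2\qquad\text{for all }i>m.
\end{equation}
By Proposition \ref{tschirnhaus} and Lemma \ref{gordan} it suffices to find a wild system among these forms.

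In case (2), Propositions \ref{ternary} and \ref{adding} give a wild system in $x_1,\ldots,x_m$. Let $e$ be one of its degrees. There are at least two weights $w_i$ with $i>m$ and their greatest common divisor is $1$. So the number of non-negative solutions of $\sum e_iw_i=d-e$ tends to infinity with $d$. The number of those which violate \eqref{range} stays bounded, since $e_i\ge d/w_i-1$ leaves at most $w_i$ for the other terms. Hence for large $d$ every degree of the wild system occurs as often as needed.

In case (3), condition \eqref{range} reads $e_4\le76$, $e_5\le5$, $e_6\le1$, $e_7=0$. The five degrees of Proposition \ref{ternary} are obtained as follows.
\[\begin{array}{|c|ccccc|}
\hline
(e_4,e_5,e_6)&(33,4,0)&(7,4,1)&(76,0,0)&(62,1,0)&(16,5,0)\\
\hline
\text{degree}&3&3&14&34&44\\
\hline
\end{array}\qedhere\]
\end{proof}

\begin{ex}
For $\PP(1,2,3,4,5)$ and $d=60$, condition \eqref{range} reads $e_4\le13$, $e_5\le10$. The vectors $(13,1)$, $(8,5)$, $(9,2)$, $(4,2)$, $(4,0)$ give the degrees $3,3,14,34,44$. So the invariants of threefolds of degree $60$ in $\PP(1,2,3,4,5)$ are not finitely generated.
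\end{ex}

\section{A remark on Borel-stable subspaces and the remaining cases}\label{sec:remark}

A maximal unipotent subgroup of a reductive group has finitely generated invariants in every finite-dimensional representation of that reductive group, by the theorem of Had\v{z}iev and Grosshans, see \cite{grosshans}. Our example lies just outside this theorem. After homogenisation $H$ is a maximal unipotent subgroup of $\SL_3$, the module $L$ is the space of linear forms, and a polygon module of length $m$ is a Borel-stable subspace of the ordinary ternary forms of degree $m$. By Corollary \ref{heisenberg} and Lemma \ref{gordan} (1), the theorem does not extend to Borel-stable subspaces of representations of $\SL_3$.

Three cases are not reached by our method. First, we need several direct summands, so we obtain nothing for a single ternary form. The least number of variables in which a single form has infinitely generated invariants is therefore three or four. Second, we do not classify the weights for which finite generation always holds, and in particular we do not treat $\PP(1,1,2)$. Third, our characters have different weights in $y$ and $z$, so none of them is a power of the Jacobian determinant $\prod_w\dt_w$. We do not know whether $I(V,\chi)$ is always finitely generated for that character.

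\end{document}
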